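\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PN}{\mathcal P_N}
\newcommand{\J}{\mathcal J}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Explicit exponential methods of arbitrary order]{Explicit exponential methods of arbitrary order for semilinear integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We construct explicit exponential integrators of every order $p$ for semilinear integro-differential equations with a positive definite kernel. If the nonlinearity is smooth along the solution, they converge with order $p$ on uniform meshes, without the order reduction present in earlier error bounds. For sectorial kernels of sufficient regularity, we remove all smoothness assumptions on the solution. A $C^p$ nonlinearity and an initial value in the underlying space then give a uniform error $O(M^{-p})$ from $M$ evaluations of the nonlinearity, and no algorithm has a better worst-case rate. We also obtain sharp rates for the spectral Galerkin discretization. Finally, we show that the sector condition cannot be replaced by the usual smoothing property of the resolvent family. For every $\varepsilon>0$, there is a completely monotone kernel with this property for which no algorithm has order $\varepsilon$.
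\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with explicit time stepping for the problem
\begin{equation}\label{eq:problem}
u'(t)+\int_0^t b(t-\sigma)Au(\sigma)\,d\sigma=f(t,u(t)),\qquad 0<t\le T,\qquad u(0)=u_0,
\end{equation}
in a Hilbert space $H$. Here $A$ is a positive self-adjoint operator and $b$ is a positive definite kernel. Equations of this kind describe materials with memory \cite{Pruss}. The model example is the Riesz kernel
\[
b(t)=\frac{t^{\rho-2}}{\Gamma(\rho-1)},\qquad 1<\rho<2 .
\]
The nonlinearity maps $V=\mathcal D(A^\nu)$ into $H$, where $0\le\nu<1/\rho$.

Discretizations by finite differences and by convolution quadrature were analyzed in \cite{MT,CLP}, and an exponential Euler method for a stochastic version in \cite{KLS}. Ostermann, Saedpanah and Vaisi \cite{OSV} introduced explicit exponential Runge--Kutta methods for \eqref{eq:problem}. Their main theorem gives a two-stage method the temporal error
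\begin{equation}\label{eq:old}
O\bigl(h^{2-(\nu-\eta)\rho}\bigr),\qquad 0\le\eta\le\nu,
\end{equation}
provided that $g(t)=f(t,u(t))$ has $g''$ bounded in $H$ and $g'$ bounded in $\mathcal D(A^\eta)$. Ostermann and Vaisi \cite{OV} obtained the same exponent for the implicit exponential trapezoidal rule. These bounds do not go beyond order two, and they degenerate towards order one when $\eta=0$ and $\nu\rho$ is close to one. Their hypothesis on $g$ is also restrictive. For the Riesz kernel, $f(t,v)=v$ and an eigenvector $u_0$ of $A$, the derivative $g''$ already grows like $t^{\rho-2}$ as $t\to0$.

More is known for related equations. Exponential Adams methods for parabolic problems were studied in \cite{CP,HO}, and exponential methods built from correction sweeps in \cite{Buvoli}. Li and Ma combined Adams extrapolation with graded meshes to reach arbitrary order for nonsmooth data, both for parabolic problems \cite{LM1} and for subdiffusion \cite{LM2}. For subdiffusion, spectral convergence was obtained in \cite{LLMR}, and unbounded data were treated in \cite{ZW}. We borrow sweeps, extrapolation and grading from this literature. Its analysis rests on solution operators that are analytic in time, which need not be the case for \eqref{eq:problem}.

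Our results are the following.
\begin{enumerate}
\item Under the assumptions of \cite{OSV}, with $p$ bounded derivatives of $g$ in $H$ in place of two, we obtain the temporal error $O(h^p)$ for every $p$ and every $\nu<1/\rho$. No parameter $\eta$ is needed (Theorem~\ref{th:smooth}).
\item For sectorial kernels of sufficient regularity, we obtain order $p$ for every $u_0\in V$ and every $C^p$ nonlinearity, with no smoothness assumption on $u$ or $g$ (Theorem~\ref{th:main}). This covers all $p$ for completely monotone sectorial kernels, and $p=2$ for the whole class of $4$-monotone kernels named in \cite{OSV}. The spatial rate improves as well.
\item The order, the mesh grading and the spatial rates are sharp. The order reduction in \eqref{eq:old} really occurs for the method of \cite{OSV} (Proposition~\ref{pr:sharp}).
\item One would like to have (2) under the kernel assumptions of \cite{OSV} alone. This is false for every algorithm, even when $f$ is linear (Theorem~\ref{th:barrier}).
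\end{enumerate}
We do not settle whether the required regularity of a sectorial kernel must grow with $p$.

Section~\ref{sec:prelim} contains the setting and estimates for the resolvent family. The quadrature rules are introduced in Section~\ref{sec:linear}. In Section~\ref{sec:methods} we define the methods and prove their stability. The convergence theorems are in Section~\ref{sec:conv} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:impl} gives the weights for the Riesz kernel.

\section{Preliminaries}\label{sec:prelim}

\subsection{The abstract setting}
Let $H$ be a real, separable, infinite-dimensional Hilbert space. Its norm and the operator norm are both written $\|\cdot\|$. We write $*$ for convolution on $(0,t)$ and a hat for the Laplace transform. The positive constants $c$ and $C$ never depend on the discretization parameters. An integer $p\ge1$ is fixed throughout.

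\begin{assumption}\label{as:A}
The operator $A$ is self-adjoint and positive definite, and $A^{-1}$ is compact. The kernel $b\in L^1_{\rm loc}[0,\infty)$ is real, and $\int_0^t\phi\,(b*\phi)\,d\sigma\ge0$ for all $t>0$ and all continuous real $\phi$.
\end{assumption}

Let $0<\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $A$, with orthonormal eigenvectors $\psi_k$. Let $\PN$ be the orthogonal projector onto the span of $\psi_1,\dots,\psi_N$. We allow $N=\infty$, in which case $\PN=I$ and negative powers of $\lambda_{N+1}$ are read as zero.

\subsection{Resolvent family}
For $\lambda>0$, let $s=s(\cdot\,;\lambda)$ solve
\[
s'+\lambda\, b*s=0,\qquad s(0)=1 .
\]
Multiplying by $s$ and integrating shows that $|s|\le1$. With $s_k=s(\cdot\,;\lambda_k)$, the resolvent family is $S(t)v=\sum_k s_k(t)(v,\psi_k)\psi_k$. The following smoothing property is the one used in \cite{OSV}.

\begin{assumption}\label{as:smooth}
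There is $\rho\in(1,2)$ such that $\|A^\alpha S(t)\|\le C_\alpha t^{-\alpha\rho}$ for $0\le\alpha<1/\rho$ and $0<t\le T$.
\end{assumption}

In \cite{OSV}, $S$ is also required to be strongly continuously differentiable for $t>0$. We fix $0\le\nu<1/\rho$ and set
\[
V=\mathcal D(A^\nu),\qquad \|v\|_V=\|A^\nu v\|,\qquad \theta=\nu\rho<1 .
\]
With $(\J y)(t)=\int_0^t(t-\sigma)^{-\theta}y(\sigma)\,d\sigma$, we then have $\|(S*y)(t)\|_V\le C(\J\|y\|)(t)$.

To treat arbitrary initial values, we need a stronger hypothesis on the kernel.

\begin{assumption}\label{as:kernel}
The Laplace integral of $b$ converges absolutely for $\re z>0$. There are $\vartheta<\pi/2$ and $\rho\in(1,2)$ such that, for $\re z\ge1/T$,
\begin{equation}\label{eq:kernel}
|\arg\hat b(z)|\le\vartheta,\qquad |\hat b(z)|\ge c|z|^{1-\rho},\qquad |z^k\hat b^{(k)}(z)|\le C|\hat b(z)|\quad(1\le k\le p+1).
\end{equation}
\end{assumption}

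We call the first inequality the \emph{sector condition}. The Riesz kernel satisfies \eqref{eq:kernel} for every $p$.

More generally, \eqref{eq:kernel} holds for every $(p+2)$-monotone kernel $b\ne0$ with $|\arg\hat b|\le(\rho-1)\pi/2$ in the right half-plane. Indeed, \cite[Proposition 3.3]{Pruss} states that such monotonicity implies the third inequality for all $\re z>0$. The function $\hat b^{-1/(\rho-1)}$ has nonnegative real part, so Harnack's inequality gives $\hat b(\xi)\ge c\xi^{1-\rho}$ for real $\xi\ge1/T$. Integrating $\hat b'/\hat b$ along a circular arc gives $|\hat b(z)|\ge c\,\hat b(|z|)$, and the second inequality follows.

The next lemma uses the inversion technique of \cite[Section 3]{Pruss}; see also \cite{BGK}. We put $D=t\frac{d}{dt}$ and $S^{[1]}(t)=\int_0^tS(\sigma)\,d\sigma$.

\begin{lemma}\label{le:resolvent}
Under Assumptions \ref{as:A} and \ref{as:kernel}, $S$ is of class $C^p$ on $(0,T]$ as a function with values in the bounded operators from $H$ to $V$. For $0<t\le T$,
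\begin{align}
\|A^\alpha D^kS(t)\|&\le Ct^{-\alpha\rho},\qquad 0\le k\le p,\quad 0\le\alpha<1/\rho,\label{eq:DS}\\
\|AS(t)\|+t^{-1}\|AS^{[1]}(t)\|&\le Ct^{-\rho}.\label{eq:AS}
\end{align}
In particular, Assumption \ref{as:smooth} holds.
\end{lemma}

\begin{proof}
We have $\hat s=1/(z+\lambda\hat b)$. For $\re z\ge1/T$, the angle between $z$ and $\hat b(z)$ is at most $\pi/2+\vartheta<\pi$. Hence $|z+\lambda\hat b|\ge c(|z|+\lambda|\hat b|)$, and \eqref{eq:kernel} gives
\[
|z^k\hat s^{(k)}(z)|\le C|\hat s(z)|\le C\lambda^{-\alpha}|z|^{\alpha\rho-1},\qquad k\le p+1,\quad 0\le\alpha\le1 .
\]
Extend $s$ by zero to $t<0$. For $k\le p$, the distribution $t^{k+1}s^{(k)}$ has the transform $(-d/dz)^{k+1}(z^k\hat s)=O(\lambda^{-\alpha}|z|^{\alpha\rho-2})$. This is integrable on vertical lines if $\alpha\rho<1$. Thus $t^{k+1}s^{(k)}$ is continuous, and inversion along $\re z=1/t$ bounds it by $C\lambda^{-\alpha}t^{1-\alpha\rho}$. This proves \eqref{eq:DS}. Taking $\alpha>\nu$ shows that $\PN S$ converges, together with $p$ derivatives, in the operator norm from $H$ to $V$, locally uniformly on $(0,T]$. This gives the differentiability.

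The transforms of $t^2s$ and $t(1*s)$ are $\hat s''$ and $-(\hat s/z)'$. Both are $O(\lambda^{-1}|z|^{\rho-3})$. Since $\rho<2$, the same inversion gives \eqref{eq:AS}.
\end{proof}

\section{Linear problems: exponential quadrature}\label{sec:linear}

If $f(t,v)=g(t)$, the solution is $u=Su_0+S*g$. An exponential quadrature rule replaces $g$ by a piecewise polynomial and integrates exactly.

Let $0=t_0<\dots<t_M=T$, $I_n=(t_n,t_{n+1}]$, $h_n=t_{n+1}-t_n$ and $h=\max_n h_n$. We assume that $\kappa^{-1}\le h_n/h_{n-1}\le\kappa$ for a fixed $\kappa$. Then
\begin{equation}\label{eq:ratio}
t_{n+1}\le(1+\kappa)t_n,\qquad n\ge1 .
\end{equation}
We use two kinds of node sets:
\begin{align}
X_n&=\{t_n+c_ih_n:\ 1\le i\le p\},\qquad 0<c_1<\dots<c_p\le1,\tag{RK}\\
X_n&=\{t_j:\ \max(0,n-p+1)\le j\le n\}.\tag{A}
\end{align}
In case (A), the steps $n<p$ are called \emph{starting steps}. In case (RK) there are no starting steps. On $I_n$, let $\Pi g$ be the polynomial that interpolates $g$ on $X_n$. Let $\tilde I_n$ be the smallest closed interval containing $I_n\cup X_n$.

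\begin{lemma}\label{le:interp}
For $\sigma\in I_n$ we have $\|\Pi g(\sigma)\|\le C\max_{X_n}\|g\|$. If $n$ is not a starting step, then $X_n\subset[ct_{n+1},t_{n+1}]$ and
\[
\|g(\sigma)-\Pi g(\sigma)\|\le Ch_n^p\|g^{(p)}\|_{L^\infty(\tilde I_n;H)} .
\]
\end{lemma}

\begin{proof}
The nodes are at least $ch_n$ apart, and $\tilde I_n$ has length at most $Ch_n$. The Lagrange polynomials are therefore uniformly bounded on $I_n$. The error bound follows by subtracting a Taylor polynomial of degree $p-1$ from $g$. The inclusion follows from $c_1>0$ in case (RK), and from \eqref{eq:ratio} in case (A).
\end{proof}

The rule $U=Su_0+S*\Pi g$ thus has an error of at most $C\J\|g-\Pi g\|$ in $V$. In case (RK) on a uniform mesh, its weights satisfy the quadrature order conditions of \cite{OSV} up to order $p$.

\section{Semilinear problems: exponential Runge--Kutta methods}\label{sec:methods}

\begin{assumption}\label{as:lip}
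There is $u\in C([0,T];V)$ with $u=Su_0+S*g$, where $g(t)=f(t,u(t))$ is continuous in $H$. On the strip
\[
\Sigma=\{(t,v):\ 0\le t\le T,\ \|v-u(t)\|_V\le R\},\qquad R>0,
\]
we have $\|f(t,v)-f(t,w)\|\le L\|v-w\|_V$.
\end{assumption}

\subsection{The fully discrete methods}
Both methods construct a piecewise polynomial $G\approx g$ step by step and set
\begin{equation}\label{eq:U}
U(t)=S(t)\PN u_0+\int_0^tS(t-\sigma)\PN G(\sigma)\,d\sigma .
\end{equation}
Suppose that $G$ is known on $(0,t_n]$.

The \emph{Runge--Kutta method} uses the nodes (RK) and $K=\lceil p/(1-\theta)\rceil$ sweeps. Put $G^0=0$. For $k=1,\dots,K$ and $t\in X_n$, compute the stages
\[
Y^k(t)=S(t)\PN u_0+\int_0^{t_n}S(t-\sigma)\PN G(\sigma)\,d\sigma+\int_{t_n}^tS(t-\sigma)\PN G^{k-1}(\sigma)\,d\sigma,
\]
and let $G^k$ interpolate the values $f(t,Y^k(t))$, $t\in X_n$. Then set $G=G^K$ on $I_n$. This is an explicit exponential Runge--Kutta method in the sense of \cite{OSV}, with $pK$ stages. Their normalization $c_1=0$ can be met by adding an unused stage.

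The \emph{Adams method} uses the nodes (A). On $I_n$, $G$ interpolates the values $f(t_j,U(t_j))$, $t_j\in X_n$. This method is explicit and evaluates $f$ once per step. It is the analogue for \eqref{eq:problem} of the schemes in \cite{LM1,LM2}.

\subsection{Stability}
Let $q(t)=\|(I-\PN)u(t)\|_V$. Since $u([0,T])$ is compact in $V$, we have $\sup q\to0$ as $N\to\infty$. Suppose that $g\in W^{p,\infty}_{\rm loc}((0,T];H)$. We define the defects by $\delta_n=1$ for starting steps and
\[
\delta_n=\min\Bigl\{1,\ h_n^p\bigl(1+\|g^{(p)}\|_{L^\infty(\tilde I_n;H)}\bigr)+\max_{X_n}q\Bigr\}
\]
otherwise; the norm may be infinite for $n=0$. Let $\delta(\sigma)=\delta_n$ on $I_n$.

\begin{lemma}\label{le:stab}
Let Assumptions \ref{as:A}, \ref{as:smooth} and \ref{as:lip} hold, and let $0\le a<1$. There are $\varepsilon_0,C>0$ such that the following holds for both methods whenever $h+\sup q+\sup\J\delta\le\varepsilon_0$. All arguments of $f$ lie in $\Sigma$. If $\J\delta\le w$ on $(0,T]$ for a finite sum $w(t)=\sum_iw_it^{-a_i}$ with $w_i\ge0$ and $0\le a_i\le a$, then
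\[
\|u(t)-U(t)\|_V\le q(t)+Cw(t),\qquad 0<t\le T .
\]
\end{lemma}

\begin{proof}
We first replace $f(t,v)$ by $f(t,v^*)$, where $v^*$ is the point nearest to $v$ in the closed $V$-ball of radius $R$ about $u(t)$. The modified $f$ is bounded and satisfies $\|g(t)-f(t,v)\|\le L\|u(t)-v\|_V$ for all $v$. By Lemma~\ref{le:interp}, $G$ and all $G^k$ are uniformly bounded. Put $Z=\J\|g-G\|$. Then $Z$ is bounded, $Z(0)=0$, and
\begin{equation}\label{eq:eZ}
\|u(t)-U(t)\|_V\le q(t)+CZ(t).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\|g(\sigma)-G(\sigma)\|\le C\delta(\sigma)+C\sup_{c\sigma\le t\le\sigma}Z(t).
\end{equation}
Let $\sigma\in I_n$. If $\delta_n=1$, the claim follows from boundedness, so let $\delta_n<1$. For the Adams method,
\[
\|g(\sigma)-G(\sigma)\|\le\|g(\sigma)-\Pi g(\sigma)\|+C\max_{X_n}\|u-U\|_V,
\]
and \eqref{eq:claim} follows from \eqref{eq:eZ} and Lemma~\ref{le:interp}.

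For the Runge--Kutta method, put $e_k=\sup_{I_n}\|g-G^k\|$. For $t\in X_n$, the kernel $(t-\cdot)^{-\theta}$ is bounded by $(t_n-\cdot)^{-\theta}$ on $(0,t_n)$. Hence
\begin{equation}\label{eq:stage}
\|u(t)-Y^k(t)\|_V\le q(t)+CZ(t_n)+Ch_n^{1-\theta}e_{k-1}.
\end{equation}
Lemma~\ref{le:interp} now gives $e_k\le C(\delta_n+Z(t_n)+h_n^{1-\theta}e_{k-1})$. Since $e_0\le C$ and $h_n^{K(1-\theta)}\le Ch_n^p\le C\delta_n$, we get $e_K\le C(\delta_n+Z(t_n))$. By \eqref{eq:ratio}, or by $Z(0)=0$ if $n=0$, this proves \eqref{eq:claim}.

For $\mu>0$, splitting the integral at $t/2$ shows that
\begin{equation}\label{eq:mu}
\int_0^t(t-\sigma)^{-\theta}e^{-\mu(t-\sigma)}\sigma^{-a_i}\,d\sigma\le C\mu^{\theta-1}t^{-a_i}.
\end{equation}
Let $E=\sup_{0<t\le T}e^{-\mu t}Z(t)/w(t)$, which is finite. The supremum in \eqref{eq:claim} is at most $CEe^{\mu\sigma}w(\sigma)$. Applying $\J$ to \eqref{eq:claim} and using \eqref{eq:mu}, we obtain $E\le C+C\mu^{\theta-1}E$. A sufficiently large fixed $\mu$ gives $Z\le Cw$, and \eqref{eq:eZ} yields the error bound.

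Finally, take for $w$ the constant $\sup\J\delta$. Then $Z\le C\varepsilon_0$. By \eqref{eq:eZ} and \eqref{eq:stage}, all arguments of $f$ lie in $\Sigma$ if $\varepsilon_0$ is small. The modification of $f$ therefore has no effect.
\end{proof}

\section{Convergence results for semilinear problems}\label{sec:conv}

\subsection{Convergence for smooth $g$}
We begin with the setting of \cite{OSV}.

\begin{theorem}\label{th:smooth}
Let Assumptions \ref{as:A}, \ref{as:smooth} and \ref{as:lip} hold. Let $\beta,\gamma\ge0$ and $\nu<\alpha<1/\rho$, and suppose that
\[
u_0\in\mathcal D(A^{\nu+\beta}),\qquad g\in W^{p,\infty}(0,T;H)\cap L^\infty(0,T;\mathcal D(A^\gamma)).
\]
Apply the Runge--Kutta method on the uniform mesh of width $h$, or the Adams method on this mesh with the additional points $2^{-i}h$, $1\le i\le\lceil\frac p{1-\theta}\log_2\frac Th\rceil$. Then, for all sufficiently small $h$ and large $N$,
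\[
\|u(t)-U(t)\|_V\le C\Bigl(h^p+t^{-\alpha\rho}\lambda_{N+1}^{-\alpha-\beta}+\lambda_{N+1}^{\nu-\alpha-\gamma}\Bigr),\qquad 0<t\le T .
\]
\end{theorem}

\begin{proof}
Write $\lambda=\lambda_{N+1}$. Applying $I-\PN$ to $u=Su_0+S*g$ and using Assumption~\ref{as:smooth}, we find
\[
q(t)\le C\bar q(t),\qquad \bar q(t)=t^{-\alpha\rho}\lambda^{-\alpha-\beta}+\lambda^{\nu-\alpha-\gamma}.
\]
Outside the starting steps, Lemma~\ref{le:interp} gives $\delta(\sigma)\le C(h^p+\bar q(\sigma))$. The starting steps of the Adams method contribute at most $Ct_p^{1-\theta}$ to $\J\delta$. By \eqref{eq:ratio} and the choice of the additional points, $t_p^{1-\theta}\le Ct_1^{1-\theta}\le Ch^p$.

Since $\alpha\rho<1$, we have $\J\bar q\le C\bar q$, and so $\J\delta\le C(h^p+\bar q)$. In the same way, $\J\delta\le C(h^p+\sup q)$, which is small. Lemma~\ref{le:stab} gives the result.
\end{proof}

For $p=2$, this removes the order reduction in \eqref{eq:old}. The Adams method needs only $T/h+O(\log(T/h))$ evaluations of $f$, whatever the order.

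The theorem can also be applied with $\mathcal D(A^{-\zeta})$ in place of $H$ if $\nu+\zeta<\alpha$. The derivatives of $g$ may thus be measured in a negative norm, as in \cite{OV}. For $\nu=0$ and $N=\infty$, only $\|S(t)\|\le1$ is used, so every positive definite kernel is admitted.

\subsection{Convergence for arbitrary initial values}
We now replace the hypothesis on $g$ by one on $f$.

\begin{assumption}\label{as:Cp}
The map $f:\Sigma\to H$ is of class $C^p$, and its derivatives up to order $p$ are bounded.
\end{assumption}

For example, let $A$ be the negative Dirichlet Laplacian on a bounded domain of dimension at most three, and let $\nu=1/2$. Then $f(v)=v-v^3$ is admissible for all $p$ and all $\rho\in(1,2)$.

\begin{lemma}\label{le:reg}
Under Assumptions \ref{as:A}, \ref{as:kernel}, \ref{as:lip} and \ref{as:Cp}, we have $g\in W^{p,\infty}_{\rm loc}((0,T];H)$ and
\begin{equation}\label{eq:reg}
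\|g^{(k)}(t)\|\le Ct^{-k}\ \text{ a.e.}\quad(0\le k\le p),\qquad \|A(S*g)(t)\|\le Ct^{1-\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in C^p((0,T];H)$ be such that $y,Dy,\dots,D^py$ are bounded. By \eqref{eq:DS}, we may differentiate $(S*y)(t)=\int_0^1tS(t(1-\xi))y(t\xi)\,d\xi$ under the integral sign. This gives
\begin{equation}\label{eq:leibniz}
D^k(S*y)=\sum_{j=0}^k\binom kj\bigl((1+D)^{k-j}S\bigr)*D^jy,\qquad k\le p,
\end{equation}
and every term is bounded in $V$.

Put $\|v\|_\mu=\sup_te^{-\mu t}\|v(t)\|_V$. By \eqref{eq:mu}, we can fix $\mu$ such that
\[
L\|S*y\|_\mu\le\tfrac12\sup_te^{-\mu t}\|y(t)\|
\]
for all bounded measurable $y$. Choose a $V$-valued polynomial $v_0$ with $\|v_0-u\|_\mu<Re^{-\mu T}$, and define
\[
g_n=f(\cdot,v_n),\qquad v_{n+1}=Su_0+S*g_n .
\]
Then $\|v_n-u\|_\mu\le2^{-n}\|v_0-u\|_\mu$. Hence the iterates stay in the strip and $g_n\to g$ uniformly.

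By \eqref{eq:DS}, the functions $D^kSu_0$ are bounded in $V$ by $C\|u_0\|_V$. Together with \eqref{eq:leibniz} and the chain rule, this shows inductively that $v_n\in C^p((0,T];V)$, with bounded $D^kv_n$, and that
\[
D^kv_{n+1}=S*\bigl(\partial_vf(\cdot,v_n)D^kv_n\bigr)+r_{n,k},\qquad 1\le k\le p .
\]
Here $\|r_{n,k}\|_\mu$ is bounded by a polynomial in the numbers $\|D^jv_n\|_\mu$, $1\le j<k$, whose coefficients do not depend on $n$. Thus
\[
\|D^kv_{n+1}\|_\mu\le\tfrac12\|D^kv_n\|_\mu+\|r_{n,k}\|_\mu .
\]
Induction on $k$ gives $\limsup_n\|D^kv_n\|_\mu\le C$. Hence $\limsup_n\sup_t\|t^kg_n^{(k)}(t)\|\le C$ for $k\le p$. The first assertion follows by weak-$*$ compactness in $L^\infty(0,T;H)$.

For the second assertion, integration by parts gives
\[
(S*g)(t)=\int_0^{t/2}S(t-\sigma)g(\sigma)\,d\sigma+S^{[1]}(t/2)g(t/2)+\int_{t/2}^tS^{[1]}(t-\sigma)g'(\sigma)\,d\sigma .
\]
By \eqref{eq:AS} and $\rho<2$, each term is bounded in $\mathcal D(A)$ by $Ct^{1-\rho}$.
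\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let Assumptions \ref{as:A}, \ref{as:kernel}, \ref{as:lip} and \ref{as:Cp} hold, and let $u_0\in\mathcal D(A^{\nu+\beta})$ with $\beta\ge0$. Apply either method on the mesh $t_n=T(n/M)^r$ with $r>p$, and put $a=\max\{0,\theta+p/r-1\}$. There are $C,M_0,\varepsilon>0$ such that
\begin{equation}\label{eq:main}
\|u(t)-U(t)\|_V\le C\Bigl(t^{-a}M^{-p}+t^{-1}\lambda_{N+1}^{-\beta-1/\rho}+t^{1-\rho}\lambda_{N+1}^{\nu-1}\Bigr),\qquad 0<t\le T,
\end{equation}
for all $M\ge M_0$ and all $N$ with $\sup q\le\varepsilon$, hence for all large $N$. The constants depend on $f$ and $u_0$ only through $R$, the bounds in Assumption \ref{as:Cp} and $\|A^{\nu+\beta}u_0\|$.

In particular, if also $r\ge p/(1-\theta)$, then the time discretization ($N=\infty$) satisfies
\[
\sup_{0\le t\le T}\|u(t)-U(t)\|_V\le CM^{-p}\qquad\text{for every }u_0\in V .
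\]
\end{theorem}

\begin{proof}
\emph{(i) Spatial defect.} Write $\lambda=\lambda_{N+1}$. By \eqref{eq:AS} and $|s_k|\le1$, we have $|s_k(t)|\le C(1+\lambda t^\rho)^{-1}$ for $k>N$. With \eqref{eq:reg}, this gives
\[
q(t)\le C\bar q(t),\qquad \bar q(t)=\frac{\lambda^{-\beta}}{1+\lambda t^\rho}+\lambda^{\nu-1}t^{1-\rho}.
\]
Since $\rho>1$, we have
\[
\int_0^\infty\frac{d\sigma}{1+\lambda\sigma^\rho}=C\lambda^{-1/\rho},\qquad \frac1{1+\lambda t^\rho}\le t^{-1}\lambda^{-1/\rho}.
\]
We use the first relation on $(0,t/2)$ and the second on $(t/2,t)$. As $t^{1-\rho}$ is integrable at zero, we obtain
\[
(\J\bar q)(t)\le C\bigl(t^{-\theta}\lambda^{-\beta-1/\rho}+t^{1-\rho}\lambda^{\nu-1}\bigr).
\]

\emph{(ii) Temporal defect.} The mesh satisfies $1\le h_n/h_{n-1}\le r2^{r-1}$ and $h_n\le rt_{n+1}/(n+1)$. If $n\ge1$ is not a starting step, then $\tilde I_n\subset[ct_{n+1},t_{n+1}]$, and \eqref{eq:reg} gives
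\[
h_n^p\bigl(1+\|g^{(p)}\|_{L^\infty(\tilde I_n;H)}\bigr)\le C(n+1)^{-p}.
\]
For the remaining steps, $\delta_n\le1\le p^p(n+1)^{-p}$. Since $n+1\ge M(\sigma/T)^{1/r}$ on $I_n$, we conclude that
\[
\delta(\sigma)\le C\bigl(M^{-p}\sigma^{-p/r}+\bar q(\sigma)\bigr).
\]
Because $p/r<1$, the first term contributes $CM^{-p}t^{1-\theta-p/r}\le CM^{-p}t^{-a}$ to $\J\delta$.

\emph{(iii) Conclusion.} Let $\chi=\min\{p/r,1-\theta\}$. The argument in (ii) also gives $\delta(\sigma)\le C(M^r\sigma)^{-\chi}+\sup q$. Hence $\sup\J\delta\le C(M^{-r\chi}+\sup q)$, and the smallness condition of Lemma~\ref{le:stab} holds. The exponents $a$, $\theta$ and $\rho-1$ are all less than one, so the lemma yields \eqref{eq:main}.
\end{proof}

For $\beta=\gamma=0$ and fixed $t>0$, the spatial bound of \cite{OSV} is $\lambda_{N+1}^{\nu-\alpha}$ with $\alpha<1/\rho$. Its exponent tends to zero as $\nu\rho\to1$. The bound \eqref{eq:main} gives $\lambda_{N+1}^{-\min\{1/\rho,\,1-\nu\}}$ instead.

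\section{Lower bounds}\label{sec:lower}

In this section $A$ is the negative Dirichlet Laplacian on $(0,1)$, so $\lambda_k=\pi^2k^2$. We fix $T_0\in(0,T]$ such that $s_1\ge1/2$ on $[0,T_0]$.

An \emph{algorithm with $M$ evaluations} knows $A$, $b$ and $u_0$. It evaluates $f$ at $M$ points $(\tau_i,v_i)\in[0,T]\times V$, each of which may depend on the earlier values, and returns a function $U:[0,T]\to V$. It is deterministic, but otherwise unrestricted.

We use the standard adversary argument; see \cite{Kac} for ordinary differential equations. Run the algorithm with the zero nonlinearity and record its points. If $f$ vanishes at these points, the algorithm returns the same $U$ for $f$ and $-f$. One of the two errors is then at least half the distance between the two exact solutions.

All examples below satisfy Assumptions~\ref{as:lip} and \ref{as:Cp} with $R=1$. The bounds in these assumptions and $\|u_0\|_V$ do not depend on the discretization parameters.

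\subsection{Sharpness of the rates}

\begin{proposition}\label{pr:sharp}
Let $b$ be the Riesz kernel. For large $M$ and $N$ and small $h$, there are problems with the following errors in $V$.
\begin{enumerate}
\item[(a)] Any given algorithm with $M$ evaluations has error at least $cM^{-p}$ at $T_0$.
\item[(b)] The Adams method with $N=\infty$ on the mesh $t_n=T(n/M)^r$ has error at least $cM^{-r(1-\theta)}$ at $t_1$. Thus it needs $r\ge p/(1-\theta)$ for uniform order $p$.
\item[(c)] On any mesh, both methods have error at least $c\lambda_{N+1}^{-\min\{1/\rho,\,1-\nu\}}$ at $T_0$.
\item[(d)] The two-stage method of \cite{OSV} with $N=\infty$ has error at least $ct_mh^{2-(\nu-\eta)\rho}$ at all $t_m\le T_0$, while $\|A^\eta g'\|=1$ and $g''=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $s_k(t)=E_\rho(-\lambda_kt^\rho)$, where $E_\rho$ is the Mittag-Leffler function. Fix $\xi_0>0$ such that $1/2\le E_\rho(-\xi)\le1-c\xi$ on $[0,\xi_0]$. For every small $\tau$ there is $k=k(\tau)\ge2$ with $\xi_0/9\le\lambda_k\tau^\rho\le\lambda_{k+1}\tau^\rho\le\xi_0$.

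(a) Take $u_0=0$ and divide $[0,T_0]$ into $2M$ equal intervals. At least $M$ of them contain no evaluation time in their interior. On each of these, place a rescaled copy of a fixed nonnegative smooth bump, of height $M^{-p}$. Their sum $\phi$ is bounded in $C^p$, uniformly in $M$. For $f=\pm\phi(t)\psi_1$, we have $|(u(T_0),\psi_1)|\ge\frac12\int_0^{T_0}\phi\ge cM^{-p}$, with opposite signs in the two cases.

(b) Let $k=k(t_1)$, $u_0=\lambda_k^{-\nu}\psi_k$ and $f(v)=\lambda_k^\nu(v,\psi_k)\psi_{k+1}$. The error at $t_1$ is
\[
\lambda_{k+1}^\nu\int_0^{t_1}s_{k+1}(t_1-\sigma)(1-s_k(\sigma))\,d\sigma\ge ct_1^{1-\theta}.
\]

(c) Write $\lambda=\lambda_{N+1}$. In both of the following examples $U=0$. First let $u_0=0$ and $f=\psi_{N+1}$. The expansion $E_{\rho,2}(-\xi)=\xi^{-1}/\Gamma(2-\rho)+O(\xi^{-2})$ as $\xi\to\infty$, see \cite[Chapter 1]{Pod}, gives
\[
\|u(T_0)\|_V=\lambda^\nu T_0|E_{\rho,2}(-\lambda T_0^\rho)|\ge c\lambda^{\nu-1}.
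\]
Next, following an idea from the parabolic case \cite{JLTW}, let $u_0=\epsilon\lambda^{-\nu}\psi_{N+1}$ and $f(v)=\lambda^{2\nu}(v,\psi_{N+1})^2\psi_1$, with an arbitrarily small fixed $\epsilon>0$. Then
\[
(u(T_0),\psi_1)\ge\frac{\epsilon^2}2\int_0^{T_0}s_{N+1}^2\,d\sigma\ge c\lambda^{-1/\rho}.
\]

(d) The method has the form \eqref{eq:U}, where $G$ interpolates $f(t_n,U(t_n))$ and $f(t_n+c_2h,Y_n)$ linearly on $I_n$. The stage $Y_n$ is computed from the history and from the constant value $f(t_n,U(t_n))$ on the current step. Let $k=k(h)$, $u_0=0$, $g(t)=t\lambda_k^{-\eta}\psi_k$, $u=S*g$ and
\[
f(t,v)=g(t)+\lambda_k^\nu(v-u(t),\psi_k)\psi_1 .
\]
The $\psi_k$-component of $U$ is exact. That of each $Y_n$ has the error $-\lambda_k^{-\eta}\Delta$, where
\[
\Delta=\int_0^{c_2h}s_k(c_2h-\sigma)\sigma\,d\sigma\ge\frac{(c_2h)^2}4 .
\]
Hence $(G(\sigma),\psi_1)=-\lambda_k^{\nu-\eta}\Delta\,(\sigma-t_n)/(c_2h)$ on $I_n$. It follows that $|(U(t_m),\psi_1)|\ge\lambda_k^{\nu-\eta}\Delta\,t_m/(4c_2)$, whereas $(u,\psi_1)=0$.
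\end{proof}

\subsection{The smoothing property is not sufficient}
We now show that Theorem~\ref{th:main} fails if Assumption~\ref{as:kernel} is replaced by the kernel assumptions of \cite{OSV}. The kernel constructed below is almost constant on a sequence of short time scales. On each of them, the solution oscillates in more directions than an algorithm can examine.

\begin{theorem}\label{th:barrier}
Let $0<x<1/2$, $\rho=1/(1-x)$ and $\nu=1-x-x^2$. There is a completely monotone kernel $b$ with the following properties. Assumptions \ref{as:A} and \ref{as:smooth} hold, $S$ is strongly continuously differentiable on $(0,T]$, and the second and third inequalities of \eqref{eq:kernel} hold for every $p$.

Nevertheless, for infinitely many $M$ and every algorithm with $M$ evaluations, there is $u_0$ with $\|u_0\|_V=1$ such that
\begin{enumerate}
\item[(a)] $\sup_t\|u(t)-U(t)\|_V\ge cM^{-5x}$ for some linear $f$ with $\|f(v)\|\le\|v\|_V$;
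\item[(b)] $\|u(T_0)-U(T_0)\|_V\ge cM^{-2/x}$ for some quadratic $f$ with $\|f(v)\|\le\|v\|_V^2$.
\end{enumerate}
\end{theorem}

As $x$ is arbitrary, (a) excludes every positive uniform order. By (b), arbitrary order is impossible even at a fixed positive time.

\begin{proof}
Put $y=x^2/4$, $d_1=2$ and $d_{j+1}=\lceil d_j^{2/y}\rceil$, and define
\[
b(t)=\frac{t^{x-1}}{\Gamma(x)}+\sum_{j\ge1}a_je^{-\mu_jt},\qquad a_j=d_j^{2-4y},\quad \mu_j=d_j^{2-3y}.
\]
Since $\sum_ja_j/\mu_j=\sum_jd_j^{-y}<\infty$, the kernel is locally integrable. It is completely monotone and hence positive definite.

\emph{(i) Smoothing.} We have $\hat b(z)=z^{-x}+\sum_ja_j/(z+\mu_j)$. For $\re z\ge1/T$, all terms lie in one quadrant, so the sum of their moduli is at most $\sqrt2\,|\hat b|$. Therefore
\[
|\hat b|\le C,\qquad \re\hat b\ge c|z|^{-x},\qquad |z^k\hat b^{(k)}|\le\sqrt2\,k!\,|\hat b| .
\]
As $x<\rho-1$, this proves the last two inequalities of \eqref{eq:kernel}.

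Let $\lambda\ge\lambda_1$, $\re z=1/T$ and $C_0=2\sup|\hat b|$. Differentiating $\hat s=1/(z+\lambda\hat b)$ and using $\lambda\hat b\hat s=1-z\hat s$, we find
\begin{equation}\label{eq:shat}
|\hat s^{(k)}|\le C_k|\hat s|\bigl(|\hat s|+|z|^{-1}\bigr)^k .
\end{equation}
Moreover,
\begin{equation}\label{eq:two}
|\hat s|\le C|z|^x/\lambda\ \text{ for all such }z,\qquad |\hat s|\le2/|z|\ \text{ for }|z|\ge C_0\lambda .
\end{equation}
Integration along the line gives $\int|\hat s|\,|z|^{-1}|dz|\le C\lambda^{x-1}$.

Next, $\re\hat s=\re(z+\lambda\hat b)\,|\hat s|^2\ge0$. The function $2\re\hat s$ is the Fourier transform of the continuous integrable function $e^{-|t|/T}s(|t|)$. Being nonnegative, it is integrable, and $\int\re\hat s\,|dz|=\pi s(0)=\pi$. For $|z|\le C_0\lambda$ we have $\re(z+\lambda\hat b)\ge c\lambda^{1-x}$. Together with the second bound in \eqref{eq:two}, this gives $\int|\hat s|^2|dz|\le C\lambda^{x-1}$.

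By \eqref{eq:shat}, $\int|\hat s'|\,|dz|\le C\lambda^{x-1}$. Inversion yields $|ts(t)|\le C\lambda^{-1/\rho}$ on $(0,T]$. Interpolating with $|s|\le1$ proves Assumption~\ref{as:smooth}.

By \eqref{eq:two}, $|\hat s|\le C|z|^{x-1}$ uniformly in $\lambda$. Hence \eqref{eq:shat} gives $(z\hat s)'''=O(|z|^{4x-3})$, which is integrable. Thus $t^3s'(t)$ is bounded on $(0,T]$ uniformly in $\lambda$. Dominated convergence shows that $S$ is strongly continuously differentiable there.

\emph{(ii) Oscillation.} Fix a large $j$, write $d,a,\mu$ for $d_j,a_j,\mu_j$, and put
\[
\tau=d^{-2+2y},\qquad M=\lceil d^x\rceil,\qquad n=2M,\qquad \omega_k=\sqrt{a\lambda_k}=\frac{\pi k}{d\tau}.
\]
We claim that
\begin{equation}\label{eq:cos}
\max_{nd\le k\le2nd+1}\ \max_{0\le t\le\tau}|s_k(t)-\cos\omega_kt|\to0\qquad\text{as }j\to\infty .
\end{equation}
For such $k$, write $\lambda=\lambda_k$, $\omega=\omega_k$ and $\gamma(t)=\cos\omega t$. The function $\gamma$ solves the scalar problem with the constant kernel $a$. Hence
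\[
s_k=\gamma-\lambda\,\gamma*(b-a)*s_k ,
\]
and $|s_k-\gamma|\le\lambda\tau\sup_{[0,\tau]}|\gamma*(b-a)|$ on $[0,\tau]$. We use the elementary relations
\begin{gather*}
|\gamma*t^{x-1}|\le C\omega^{-x},\qquad |e^{i\omega t}*e^{-\mu_lt}|\le\frac2{|\mu_l+i\omega|},\\
\gamma*(e^{-\mu t}-1)=-\frac\mu\omega\,\sin(\omega t)*e^{-\mu t}.
\end{gather*}
They give
\[
|s_k-\gamma|\le C\lambda\tau\Bigl(\omega^{-x}+\frac1\omega\sum_{l<j}a_l+\frac{a\mu}{\omega^2}+\sum_{l>j}\frac{a_l}{\mu_l}\Bigr).
\]
Here $\lambda\tau$ is comparable to $d^{2x+2y}$ and $\omega$ to $d^{2+x-2y}$. The two sums are at most $2d^y$ and $2d^{-2}$, respectively. After multiplication by $\lambda\tau$, the four terms are therefore bounded by constant multiples of
\[
d^{-x^2(1-x)/2},\qquad d^{x+5y-2},\qquad d^{-y},\qquad d^{2x+2y-2}.
\]
All exponents are negative, which proves \eqref{eq:cos}.

\emph{(iii) The adversary.} Let $\mathcal K=\{ld:\ n<l\le2n\}$, let $W$ be the span of the $\psi_k$ with $k\in\mathcal K$, and take
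\[
u_0=n^{-1/2}\sum_{k\in\mathcal K}\lambda_k^{-\nu}\psi_k .
\]
Let $v_1,\dots,v_M$ be the vectors at which the algorithm evaluates the zero nonlinearity. Let $Q$ be the orthogonal projector in $H$ onto $W\cap\{A^\nu v_1,\dots,A^\nu v_M\}^\perp$, and put $Q_{kk}=(Q\psi_k,\psi_k)$. Then
\[
\sum_{k\in\mathcal K}Q_{kk}=\tr Q\ge n-M=n/2 .
\]
For (a) and (b), respectively, we choose
\[
f(v)=\sum_{k\in\mathcal K}(QA^\nu v,\psi_k)\psi_{k+1},\qquad f(v)=\|QA^\nu v\|^2\psi_1 .
\]
Both maps vanish at every $v_i$. Both depend only on the component of $v$ in $W$ and take values in $W^\perp$. The solutions for $\pm f$ are therefore $Su_0\pm w$ with $w=S*f(Su_0)$. It remains to bound $w$ from below.

By \eqref{eq:cos}, uniformly on $[0,\tau]$ and in the norm of $H$,
\[
A^\nu S(t)u_0=n^{-1/2}\sum_{k\in\mathcal K}\cos(\omega_kt)\psi_k+o(1).
\]
Also $s_{k+1}(t)=\cos\omega_kt+o(1)$ uniformly for $k\in\mathcal K$, because $(\omega_{k+1}-\omega_k)\tau=\pi/d$. Since $\omega_{ld}=\pi l/\tau$, these cosines are orthogonal on $(0,\tau)$ with squared norm $\tau/2$. Moreover, $\cos\omega_{ld}(\tau-t)=(-1)^l\cos\omega_{ld}t$.

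In case (a), it follows that, with a remainder measured in $H$,
\[
w(\tau)=\frac{\tau}{2\sqrt n}\sum_{k\in\mathcal K}(-1)^{k/d}Q_{kk}\psi_{k+1}+o(\tau).
\]
The Cauchy--Schwarz inequality gives $\|w(\tau)\|\ge\frac{\tau}{2n}\tr Q-o(\tau)\ge\tau/4-o(\tau)$. For large $j$, we conclude that
\[
\|w(\tau)\|_V\ge c(nd)^{2\nu}\tau\ge c\,d^{2\nu(1+x)-2+2y}=c\,d^{-7x^2/2-2x^3}\ge cM^{-5x}.
\]

In case (b), we have $\tau\le T_0$ for large $j$, and
\[
(w(T_0),\psi_1)\ge\frac12\int_0^\tau\|QA^\nu S(t)u_0\|^2\,dt=\frac{\tau}{4n}\tr Q+o(\tau)\ge c\,d^{-2}\ge cM^{-2/x}.
\]
This completes the proof.
\end{proof}

\section{Numerical implementation}\label{sec:impl}

All weights are diagonal in the basis $\{\psi_k\}$. For the Riesz kernel, termwise integration of the Mittag-Leffler series gives
\[
\int_{t_n}^ts_k(t-\sigma)\frac{(\sigma-t_n)^j}{j!}\,d\sigma=(t-t_n)^{j+1}E_{\rho,j+2}\bigl(-\lambda_k(t-t_n)^\rho\bigr).
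\]
An integral over $I_n$ is the difference of the integrals over $(t_n,t)$ and $(t_{n+1},t)$. Every weight is thus a linear combination of such values with $0\le j<p$. Direct summation of the history takes $O(M^2N)$ operations. The optimality in Proposition~\ref{pr:sharp}(a) refers to evaluations of $f$ and does not include this cost. Our analysis assumes exact weights, and we have not carried out numerical experiments.

\end{document}
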